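# On equiangular polytopes in hyperbolic spaces of large dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a convex polytope of finite volume in $\mathbb H^n$, $n\ge 9$, whose dihedral angles all equal one acute angle, is a regular simplex or a regular cube. In each dimension from 3 to 8 there are infinitely many other such polytopes.

## INTRODUCTION

Throughout, a *polytope* is an intersection of finitely many half-spaces of the hyperbolic space $\mathbb H^n$, $n\ge3$, with non-empty interior and finite volume. Ideal vertices are counted among its faces. We call a polytope *equiangular* if all its dihedral angles equal the same angle $\alpha$, where $0<\alpha<\pi/2$.

Polytopes whose dihedral angles have the form $\pi/m$ exist only in bounded dimension. Vinberg [V1] proved this for compact polytopes, using an inequality of Nikulin [N]. Prokhorov [P] and Khovanskii [Kh] proved it for finite volume; see [GZ] for recent work on the bound. For right-angled polytopes, Potyagailo and Vinberg [PV] gave examples up to dimension 8 and the bound $n\le14$, which Dufour [D] lowered to 12.

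These results do not apply to equiangular polytopes. The angle $\alpha$ varies continuously, and for $n\ge4$ it is never of the form $\pi/m$. There is no bound on the dimension either, since regular simplices and regular cubes exist for every $n$. The question is whether anything else exists in large dimension. Egorov [E] studies equiangular polytopes of least volume in $\mathbb H^4$, and in [E, §6] he states a conjecture for higher dimensions in terms of the same two families. We do not know of an earlier classification in any dimension $n\ge4$.

Here we answer the question and find the exact dimension at which the answer changes.

**Basic Theorem.**

*(1) If $n\ge9$, every equiangular polytope in $\mathbb H^n$ is a regular simplex or a regular cube.*

*(2) If $3\le n\le 8$ and $\alpha<\pi/2$ is close enough to $\pi/2$, there are compact equiangular polytopes in $\mathbb H^n$ with angle $\alpha$ and arbitrarily many facets.*

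*Proof.* See Theorems 2.3.4 and 2.4.1.

The regular simplex with angle $\alpha$ exists for $1/n<\cos\alpha\le 1/(n-1)$. The regular cube exists for $0<\cos\alpha\le1/(n-1)$. So statement (1) gives a complete list.

**Corollary.** *Let $n\ge9$. Up to isometry, the number of equiangular polytopes in $\mathbb H^n$ with angle $\alpha$ is*

- *zero, if $\cos\alpha>1/(n-1)$;*
- *two, if $1/n<\cos\alpha\le1/(n-1)$;*
- *one, if $0<\cos\alpha\le1/n$.*

*They are compact unless $\cos\alpha=1/(n-1)$.*

In particular, for $n\ge9$ the simplex and the cube have no competitors in the minimal volume problem of [E]. We do not classify the equiangular polytopes of dimensions 3 to 8, and we do not treat obtuse angles.

The proof follows the scheme of the diagram method of Nikulin and Vinberg. Plane angles receive weights, and the weights are summed once over 2-dimensional faces and once over vertices. As in that method, the local input is that a Lorentzian space has no two orthogonal timelike vectors. To use it, we add one coordinate to the normals of the facets, which makes the normals of adjacent facets orthogonal. This shows that quadrangular faces are scarce, except inside regular cubes.

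In place of Nikulin's inequality on the average size of a face, we use the Euclidean angles of a projection of the polytope. Angle sums and projections were applied to problems on faces by Perles and Shephard [PS]. The dimension 9 comes from the identity
$$2\arccos\tfrac34+\arccos\left(-\tfrac18\right)=\pi .$$
The examples in statement (2) are obtained from the right-angled polytopes of [PV].

## CHAPTER 1. EUCLIDEAN ANGLES

We use the upper half-space model of $\mathbb H^n$. Let $p$ be the vertical projection onto the boundary $\mathbb R^{n-1}$. Given a polytope $P$, we choose the point $\infty$ outside the boundaries of the hyperplanes of its facets. Then $p$ maps each 2-face of $P$ onto a convex Euclidean polygon.

A *corner* is a pair consisting of a 2-face and one of its vertices. We write $\theta$ for the angle of the projected polygon at the corner, and put $\delta=\theta-\pi/2$. For a 2-face with $k$ sides,
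$$\sum\delta=(k-4)\,\pi/2. \tag{1.1}$$

The three lemmas of this chapter estimate such angles. The first will be applied at a vertex.

**Lemma 1.1.** *Let $E_1,\dots,E_9$ be unit vectors in $\mathbb R^9$ with $(E_i,E_j)=b$ for $i\ne j$, where $0\le b<1$. Let $u$ be a unit vector parallel to none of them. Let $\theta_{ij}$ be the angle between the projections of $E_i$ and $E_j$ to $u^\perp$. Then*
$$\sum_{i<j}(\theta_{ij}-\pi/2)\le4.81 .$$
*The same bound holds for the angles subtended by the edges of a regular Euclidean 8-simplex at any point of $\mathbb R^8$ other than a vertex.*

*Proof.* The second statement is the limit of the first as $b\to1$, so we prove the first.

Let $\omega_i$ be the normalized projections. Put $g_{ij}=(\omega_i,\omega_j)$ and $S=|\sum\omega_i|^2$. Put $K(t)=\arcsin t-t$. On $[0,1]$ the function $K$ is convex, and $K(t)/t$ is increasing. With $t_+=\max(t,0)$ we have
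$$\sum_{i<j}(\theta_{ij}-\pi/2)=-\sum_{i<j}\arcsin g_{ij}\le\frac{9-S}{2}+\sum_{i<j}K\big((-g_{ij})_+\big). \tag{1.2}$$

Write $p_i=(E_i,u)=\cos r_i$ with $0<r_i<\pi$. After renumbering and changing the sign of $u$, we may assume that $p_1\ge|p_i|$ for all $i$. Put
$$\eta_i=\frac{(p_i^2-b)_+}{1-b},\qquad \xi_i=\frac{\eta_i}{1-\eta_i}.$$
The Gram matrix of any $m$ of the vectors $E_i$ has largest eigenvalue $1+(m-1)b$. So the sum of the corresponding $p_i^2$ is at most $1+(m-1)b$. Applying this to the indices with $p_i^2>b$ gives $\sum\eta_i\le1$. Since $\eta_1$ is the largest of the $\eta_i$, we also get $\sum_{i\ge2}\xi_i\le1$.

Next,
$$g_{ij}=\frac{b-p_ip_j}{\sin r_i\sin r_j},\qquad 1-g_{ij}=\frac{\cos(r_i-r_j)-b}{\sin r_i\sin r_j}\le\frac{1}{\sqrt{(1-\eta_i)(1-\eta_j)}} . \tag{1.3}$$
As $1/(1-\eta_i)=1+\xi_i$, this gives $-g_{ij}\le(\xi_i+\xi_j)/2$. By convexity of $K$, the pairs with $i,j\ge2$ contribute at most $7K(1/2)<0.166$ to the last sum in (1.2).

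It remains to treat the pairs $(1,j)$. Let $I$ be the set of $j\ge2$ with $g_{1j}<0$, that is, with $p_1p_j>b$. We may assume that $I$ is non-empty. If $i\in I\cup\{1\}$ and $j\notin I\cup\{1\}$, then $p_ip_j\le b$, so $g_{ij}\ge0$. Hence
$$\sqrt S\ \ge\ \Big|\omega_1+\sum_{j\in I}\omega_j\Big|\ \ge\ \sum_{j\in I}|g_{1j}|-1 .$$
Let $\gamma=\max_{j\in I}|g_{1j}|$ and $\lambda=K(\gamma)/\gamma$. The pairs $(1,j)$ contribute at most $\lambda(1+\sqrt S)$. So it suffices to prove
$$\lambda(1+\sqrt S)-S/2\le0.14 . \tag{1.4}$$

If $\gamma\le3/4$, then $\lambda<0.131$, and the left side of (1.4) is at most $\lambda+\lambda^2/2<0.14$.

Let $\gamma\ge3/4$, say $\gamma=-g_{12}$. By (1.3),
$$\sum_{i\ge3}\eta_i\le(1-\eta_1)(1-\eta_2)\le(1+\gamma)^{-2}.$$
Thus $\sum_{i\ge3}\xi_i\le1/(\gamma(2+\gamma))$. Also $|\sum_{i\ge3}\omega_i|^2\ge7-6\sum_{i\ge3}\xi_i$ and $|\omega_1+\omega_2|^2=2-2\gamma$. Therefore
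$$\sqrt S\ge\sqrt{7-\frac6{\gamma(2+\gamma)}}-\sqrt{2-2\gamma},$$
and the right side increases with $\gamma$. There are two ranges:

- for $0.75\le\gamma\le0.9$ we get $\sqrt S>1.3$ and $\lambda<0.25$;
- for $\gamma\ge0.9$ we get $\sqrt S>1.7$ and $\lambda<0.571$.

The left side of (1.4) decreases in $\sqrt S$ when $\sqrt S\ge\lambda$. It is therefore negative in the first range and less than $0.1$ in the second. ∎

The next lemma will be applied to a cubical facet.

**Lemma 1.2.** *Let $C\subset\mathbb H^8$ be the cube $[-a,a]^8$ of the Klein model, where $0<a^2\le1/9$. Let $o\in\mathbb H^8$ be a point that is not the centre of $C$ and lies on no line containing an edge of $C$. Let $A(e)$ be the angle subtended at $o$ by the edge $e$. Then the mean of $\cos A(e)$ over all edges is greater than $3/4$.*

*Proof.* Let $e$ have length $L$, and let $h$ be the distance from $o$ to its line. A point of this line at signed distance $s$ from the foot of the perpendicular is seen from $o$ at the angle $\arctan(\tanh s/\sinh h)$ to the perpendicular. The derivative of this angle is even in $s$ and decreases with $|s|$. So, for given $L$ and $h$, the angle $A(e)$ is largest when the foot is the midpoint of $e$. This gives
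$$1-\cos A(e)\le\frac2{1+\rho^2},\qquad \rho=\frac{\sinh h}{\tanh(L/2)} .$$

We average over the $2^7$ edges in the eighth direction. In the hyperboloid model write $o=(o_0;o',o_8)$ with $o'\in\mathbb R^7$. The midpoints of these edges are $(1;a\varepsilon,0)/\sqrt{1-7a^2}$ with $\varepsilon\in\{\pm1\}^7$, and $\tanh(L/2)=a/\sqrt{1-7a^2}$. Hence
$$a^2\rho^2=\big(o_0-a(\varepsilon,o')\big)^2-(1-7a^2)(1+o_8^2).$$
If $o'=0$, then $\rho^2\ge7$, and the mean of $1/(1+\rho^2)$ is at most $1/8$. We show that the mean is less than $1/8$ if $o'\ne0$. This proves the lemma, since $o'\neq0$ for at least one of the eight directions.

Put
$$\sigma=\sqrt{1+o_8^2},\qquad o_0=\sigma\kappa,\qquad |o'|=\sigma a\tau,\qquad Z=(\varepsilon,o')/|o'| .$$
Then $\kappa^2=1+a^2\tau^2$. Since $\sigma\ge1$,
$$1+\rho^2\ \ge\ R(Z):=(\kappa Z-\tau)^2+8-Z^2 .$$
Let $\mathbb E$ denote the mean over $\varepsilon$. The variable $Z$ is symmetric, $Z^2\le7$, $\mathbb EZ^2=1$ and $\mathbb EZ^4<3$. Put $T=\tau^2>0$.

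*The case $T\ge8$.* One of $R(Z)$, $R(-Z)$ is at least $T+8\ge16$, and the other is at least $8-Z^2$. We have
$$\frac1{8-Z^2}=\frac18+\frac{Z^2}{64}+\frac{Z^4}{64(8-Z^2)},$$
and the mean of this is less than $3/16$. So $\mathbb E(1/R)<\frac12(\frac1{16}+\frac3{16})=\frac18$.

*The case $T\le8$.* Put $M=8+T$ and $D=M^2-4TZ^2$. Then $D\ge(T-6)^2+28\ge28$. A direct computation gives
$$R(Z)+R(-Z)=2(M+a^2TZ^2),$$
$$R(Z)R(-Z)=D+a^2TZ^2(16-2T+a^2TZ^2)\ge D .$$
Therefore $\mathbb E(1/R)\le\mathbb E\big((M+TZ^2/9)/D\big)$. From $1/D=1/M^2+4TZ^2/(M^2D)$ we get $\mathbb E(Z^2/D)\le(1+3T/7)/M^2$, and then
$$\mathbb E(1/R)\le\frac1M+\frac T{M^3}\Big(4+\frac M9\Big)\Big(1+\frac{3T}7\Big).$$
Here $4+M/9<6$, and $6(1+3T/7)<M^2/8$ for all $T$. So $\mathbb E(1/R)<1/M+T/(8M)=1/8$. ∎

Put $A_0=\arccos(3/4)=41.409\ldots^\circ$. For $A,\theta\in[0,\pi]$ define
$$\mu(A)=\frac{3/4-\cos A}{\sin A_0},\qquad \nu(\theta)=-\frac23\cdot\frac{\cos\theta+1/8}{\sin A_0}.$$

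**Lemma 1.3.** *Let $A,A',\theta\in[0,\pi]$.*

*(a) $A\le A_0+\mu(A)$.*

*(b) If $A+A'+\theta\ge\pi$, then $\mu(A)+\mu(A')+\nu(\theta)\ge0$.*

*Proof.* The function $A_0+\mu(A)-A$ has derivative $\sin A/\sin A_0-1$. So its minimum is at $A_0$ or at $\pi$. It vanishes at $A_0$ and is positive at $\pi$. This proves (a).

Statement (b) says that $\frac32(\cos A+\cos A')+\cos\theta\le\frac{17}8$. If $A+A'\ge\pi$, the left side is at most 1. Otherwise put $t=\cos\frac{A+A'}2$. Then the left side is at most $3t+1-2t^2\le\frac{17}8$. ∎

## CHAPTER 2. EQUIANGULAR POLYTOPES

### 1. Facets and edges

Let $P\subset\mathbb H^n$ be equiangular with angle $\alpha$, and put $c=\cos\alpha>0$. For a facet $a$, let $e_a\in\mathbb R^{n,1}$ be its outer unit normal. Two facets are *adjacent* if they share a face of codimension 2. In that case $(e_a,e_b)=-c$.

We use three standard facts on polytopes of finite volume with non-obtuse dihedral angles; see [A] and [V2, §3].

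- Distinct non-adjacent facets satisfy $(e_a,e_b)\le-1$.
- A set $J$ of facets is the set of all facets through a non-ideal face if and only if its Gram matrix is positive definite. This face has codimension $|J|$.
- A set $J$ of facets is the set of all facets through an ideal vertex if and only if its Gram matrix has rank $n-1$ and is a direct sum of indecomposable singular positive semidefinite matrices.

**Lemma 2.1.1.** *The polytope $P$ is simple, and $c\le1/(n-1)$. Any $k\le n$ pairwise adjacent facets meet in a face of dimension $n-k$. Every face of dimension at least 3 is equiangular.*

*Proof.* No two normals are orthogonal. So the Gram matrix at an ideal vertex is indecomposable. It has size $n$, and its proper principal submatrices are positive definite. Thus every vertex, ideal or not, lies on exactly $n$ facets, and these are pairwise adjacent.

The Gram matrix of $k$ pairwise adjacent facets has least eigenvalue $1-(k-1)c$. Taking $k=n$ at a vertex gives $c\le1/(n-1)$. The facts above then give the statement on intersections.

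Finally, the dihedral angles of a facet have cosine $c/(1-c)$. The last statement follows by induction. ∎

An edge lies on $n-1$ facets. Each of its two vertices lies on one more facet. We call these two facets the *end facets* of the edge.

**Lemma 2.1.2.** *If the end facets of some edge are adjacent, then $P$ is a regular simplex.*

*Proof.* We have $n+1$ pairwise adjacent facets. Any $n$ of them meet in a vertex, and any $n-1$ of them meet in an edge joining two such vertices. These $n+1$ vertices form a connected component of the graph of $P$, so they are all its vertices. Thus $P$ is a simplex, and its Gram matrix shows that it is regular. ∎

In Sections 2 and 3 we assume that $n\ge9$ and that $P$ is not a simplex. Then $c\le1/8$, and the end facets of every edge are non-adjacent. In particular, $P$ has no triangular faces.

### 2. Quadrangles and cubes

In the Lorentzian space $\mathbb R^{n,1}\oplus\mathbb R$ of signature $(n+1,1)$, consider the unit vectors
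$$f_a=\frac{(e_a,\sqrt c)}{\sqrt{1+c}} .$$
If $a$ and $b$ are adjacent, then $(f_a,f_b)=0$. If they are distinct and non-adjacent, then
$$(f_a,f_b)\le-\frac{1-c}{1+c}\le-\frac79 .$$

Let $x$ be an edge with end facets $a,a'$, and let $\Pi_x$ be the plane spanned by $f_a,f_{a'}$. We call $x$ *short*, *critical* or *long* when $|(f_a,f_{a'})|$ is less than, equal to or greater than 1. The plane $\Pi_x$ is then positive definite, degenerate or Lorentzian, respectively. For a critical edge put $z(x)=f_a+f_{a'}$. This is a non-zero null vector orthogonal to $\Pi_x$.

**Lemma 2.2.1.** *Let $v$ be a vertex.*

*(a) If two edges at $v$ span a quadrangle, then either one is short and the other is long, or both are critical with the same $z$.*

*(b) Two critical edges at $v$ with the same $z$ span a quadrangle.*

*(c) A long edge at $v$ lies in at most one quadrangle.*

*Proof.* Let $x,y$ be edges at $v$ with end facets $a,a'$ and $b,b'$, where $v\in a\cap b$. The pairs $(a,b)$, $(a',b)$ and $(a,b')$ are adjacent, and $a'\ne b'$. By Lemma 2.1.1, the edges $x,y$ span a quadrangle if and only if $a'$ and $b'$ are adjacent. This is the same as $\Pi_x\perp\Pi_y$.

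(a) Suppose that neither edge is short. Then $\Pi_x$ and $\Pi_y$ contain non-zero vectors of non-positive square. Such vectors are orthogonal only if they are null and proportional. So both edges are critical. Comparing last coordinates gives $z(x)=z(y)$.

Suppose that $x$ is short. The plane $\Pi_x$ and the vectors $f_d$ of the $n-2$ facets containing the quadrangle span a positive definite space of dimension $n$. Its orthogonal complement is a Lorentzian plane, and this plane is $\Pi_y$. So $y$ is long.

(b) If $z(x)=z(y)=z$, then $(f_{a'},f_{b'})=(z-f_a,z-f_b)=0$.

(c) Suppose that a long edge $w$ at $v$ spans quadrangles with both $x$ and $y$. By (a), $x$ and $y$ are short, so they do not span a quadrangle. Thus the pairs $(a,a')$, $(a',b')$, $(b',b)$ are all non-adjacent. The vector $f_a+f_b+\frac32(f_{a'}+f_{b'})$ then has square at most
$$\tfrac{13}2-\tfrac{21}2\cdot\tfrac79<0 .$$
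This timelike vector is orthogonal to the Lorentzian plane $\Pi_w$, which is impossible. ∎

A *block* at $v$ is the set of all critical edges at $v$ with a given value of $z$. Form a graph on the edges at $v$ by joining two of them when they span a quadrangle. By Lemma 2.2.1, each component of this graph is a block, which is a complete graph, or a star.

**Lemma 2.2.2.** *A block of $k$ edges spans a face $Q$ which is a combinatorial $k$-cube. At every vertex of $Q$ the edges of $Q$ form a block, with the same $z$. If $k=n$, then $P$ is a regular cube.*

*Proof.* Let $a_i,a_i'$, $1\le i\le k$, be the end facets of the edges of the block. Apart from the pairs $(a_i,a_i')$, these $2k$ facets and the $n-k$ facets containing $Q$ are pairwise adjacent. So each choice of one facet from every pair gives a vertex of $Q$. Changing the $i$-th choice gives an edge with end facets $a_i,a_i'$. The graph of $Q$ is connected, so $Q$ has no other vertices, and it is a cube.

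Suppose that at some vertex of $Q$ a further edge has the same $z$. Its end facets are $b\supset Q$ and $b'$, with $f_{b'}=z-f_b$. Then $b'$ is adjacent to all $a_i,a_i'$ and to all facets containing $Q$ other than $b$. Hence at every vertex of $Q$ the edge leaving $b$ has end facets $b,b'$. This contradicts the definition of the original block.

If $k=n$, then $(e_{a_i},e_{a_i'})=-(1+2c)$ for all $i$. So $P$ has the Gram matrix of the regular cube with angle $\alpha$. ∎

### 3. Weights and the proof of statement (1)

Until Theorem 2.3.4 we assume that $n=9$ and that $P$ is neither a simplex nor a cube.

By an *8-cube* or a *7-cube* we mean a face spanned by a block of 8 or 7 edges. We call the edges of these cubes *marked*. A vertex lies on at most one such cube. Accordingly it is an *8-vertex*, a *7-vertex* or an *ordinary* vertex. Lemmas 2.2.1 and 2.2.2 have the following consequences.

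- (M1) In a 2-face with at least five sides, the marked edges are pairwise disjoint.
- (M2) An unmarked edge ending at an 8-vertex lies in no quadrangle. An unmarked edge ending at a 7-vertex lies in at most one quadrangle.
- (M3) Each edge $e$ of an 8-cube lies in exactly one 2-face $\Phi(e)$ not contained in that cube, and $\Phi(e)$ has at least five sides.

We now fix the point $\infty$ in general position and use the angles $\theta$ and $\delta$ of Chapter 1.

**Lemma 2.3.1.** *(a) The 36 corners at any vertex satisfy $\sum\delta\le4.81$ and $\sum\nu(\theta)\le0$.*

*(b) Each edge $e$ of an 8-cube $Q$ can be given a number $A(e)\in[0,\pi]$ with two properties. The values of $\delta$ at the two corners of $\Phi(e)$ on $e$ have sum at most $A(e)$, and*
$$\sum_{e\subset Q}\mu(A(e))<0 .$$

*Proof.* (a) The sum of the nine unit vectors along the projected edges has non-negative square. So $\sum\cos\theta\ge-9/2$, which is the second inequality.

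At a non-ideal vertex, the unit tangent vectors of the edges have equal scalar products $b=c/(1-7c)\in(0,1)$. The model is conformal, so Lemma 1.1 applies with $u$ vertical.

At an ideal vertex $v$, apply an inversion centred at $v$. The edges at $v$ become vertical lines over the vertices of a regular Euclidean 8-simplex. The angles $\theta$ are the angles subtended by its edges at the point $v$. So the second part of Lemma 1.1 applies.

(b) Let $a_i,a_i'$, $1\le i\le8$, be the end facets of the edges of $Q$. The vector $\zeta=e_{a_i}+e_{a_i'}$ does not depend on $i$. Put $d_i=e_{a_i}-e_{a_i'}$. The vectors $\zeta,d_1,\dots,d_8$ are pairwise orthogonal, with
$$(\zeta,\zeta)=-4c,\qquad (d_i,d_i)=4(1+c).$$
They span a hyperplane $H\subset\mathbb H^9$ orthogonal to the hyperplanes of all $a_i,a_i'$. These sixteen hyperplanes cut out in $H$ the cube $C=[-a,a]^8$ of the Klein model, with $a^2=c/(1+c)\le1/9$. The edges of $P$ leaving $Q$ lie on the lines orthogonal to $H$ at the vertices of $C$. In this way each edge $e$ of $Q$ corresponds to an edge of $C$.

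In our model $H$ is a hemisphere. Let $o$ be its top point, and let $A(e)$ be the angle subtended at $o$ by the edge of $C$ corresponding to $e$. By general position, Lemma 1.2 applies to $o$. It gives $\sum\mu(A(e))<0$.

A line orthogonal to $H$ at a point $q\ne o$ projects into the ray from $p(o)$ through $p(q)$. The projection of $H$ preserves angles at $o$. So the two sides of $\Phi(e)$ next to $e$ project into two rays from $p(o)$ which form the angle $A(e)$. The two angles $\theta$ on $e$ therefore have sum $\pi+A(e)$ or $\pi-A(e)$. ∎

Suppose that a pentagon has two marked edges. By (M1), exactly one of its corners lies on neither of them. We call it a *closing* corner. Its *type* $s\in\{0,1,2\}$ is the number of these two edges that belong to 7-cubes. A vertex is *special* if all its 36 corners are closing corners of type 0. Put
$$w_0=90^\circ-2A_0=7.180\ldots^\circ,\qquad \beta=A_0-39.5^\circ=1.909\ldots^\circ .$$

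We give a weight $w$ to each corner whose vertex is not an 8-vertex.

| Corner | Weight $w$ |
|---|---|
| any corner of a quadrangle | $0$ |
| corner of a pentagon lying on a marked edge of that pentagon | $19.75^\circ$ |
| closing corner of type $s$ | $w_0+s\beta$ |
| any other corner of a pentagon | $16^\circ$ |
| any corner of a 2-face with at least six sides | $25^\circ$ |

**Lemma 2.3.2.** *Let $\Phi$ be a 2-face with $k$ sides, not contained in an 8-cube. Let $m$ be the number of its edges that belong to 8-cubes. Then*
$$mA_0+\sum w\le(k-4)\,90^\circ .$$

*Proof.* The corners of $\Phi$ at 8-vertices are exactly the $2m$ corners on those $m$ edges.

- If $k=4$, both sides are zero.
- If $k\ge6$, the left side is at most $25^\circ k$.
- If $k=5$ and at most one edge is marked, the left side is at most $A_0+48^\circ<90^\circ$.
- If $k=5$ and two edges are marked, the left side equals $90^\circ$. ∎

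**Lemma 2.3.3.** *If $v$ is neither an 8-vertex nor special, then the corners at $v$ satisfy $\sum w>276^\circ>4.81$.*

*Proof.* A 7-vertex has 14 corners formed by a marked and an unmarked edge. None of them belongs to a quadrangle. Their weights sum to at least $14\cdot19.75^\circ=276.5^\circ$.

Let $v$ be ordinary. Call an edge at $v$ an *8-link* or a *7-link* if its other end is an 8-vertex or a 7-vertex. Both edges of a closing corner at $v$ are links.

Suppose first that there is a block of size $k$ at $v$, where $3\le k\le6$. Its edges lie in at least two quadrangles each, so by (M2) they are not links. They form $k(9-k)\ge18$ corners with the other edges. These corners are not closing and do not belong to quadrangles. So $\sum w\ge18\cdot16^\circ=288^\circ$.

Now suppose that there is no such block. Let $r$ be the number of edges at $v$ that are not 8-links. Consider a corner at $v$ that does not belong to a quadrangle. Its weight is at least $w_0+s\beta$, where $s$ is the number of its edges that are not 8-links. Note that $36w_0>258.5^\circ$.

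*The case $r\ge2$.* The pairs of edges at $v$ spanning quadrangles form a forest on these $r$ edges. So their number $q$ is at most $r-1$. Hence
$$\sum w\ \ge\ (36-q)w_0+(8r-2q)\beta\ \ge\ 35w_0+14\beta+(r-2)(6\beta-w_0)\ >\ 278^\circ .$$

*The case $r=1$.* There are no quadrangles at $v$. Let $x$ be the edge that is not an 8-link. At least one corner on $x$ is not closing. This is clear if $x$ is not a link. If $x$ is a 7-link, take the 2-face spanned by the two unmarked edges at its other end. Hence
$$\sum w\ge35w_0+7\beta+16^\circ>280^\circ .$$

*The case $r=0$.* Each corner at $v$ is a closing corner of type 0 or belongs to a 2-face with at least six sides. Since $v$ is not special, the second possibility occurs. So $\sum w\ge35w_0+25^\circ>276^\circ$. ∎

**Theorem 2.3.4.** *An equiangular polytope in $\mathbb H^n$, $n\ge9$, is a regular simplex or a regular cube.*

*Proof.* First let $n=9$, and suppose that $P$ is neither. We assign charges as follows:

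- an edge $e$ of an 8-cube has charge $\mu(A(e))$;
- a corner at a special vertex has charge $\nu(\theta)$;
- a corner at any other vertex, except an 8-vertex, has charge $\delta-w$.

Let $\Sigma$ be the total charge.

We sum first over 8-cubes and vertices. By Lemma 2.3.1, the edges of each 8-cube have negative total charge, and the corners at a special vertex have non-positive total charge. By Lemmas 2.3.1 and 2.3.3, the corners at each remaining vertex have negative total charge. If there is no 8-cube, there is no special vertex either. So in all cases $\Sigma<0$.

Now we sum over 2-faces, counting the charge of $e$ with $\Phi(e)$. The 2-faces inside 8-cubes receive nothing. Let $\Phi$ be any other 2-face.

Suppose that $\Phi$ has a special vertex. Then $\Phi$ is a pentagon with two edges $e,e'$ of 8-cubes and a closing corner with angle $\theta$. By (1.1) and Lemma 2.3.1(b), we have $A(e)+A(e')+\theta\ge\pi$. By Lemma 1.3(b), the charge of $\Phi$ is non-negative.

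Suppose that $\Phi$ has no special vertex. Let $k$ and $m$ be as in Lemma 2.3.2. By Lemma 1.3(a) and Lemma 2.3.1(b), the charge of $\Phi$ is at least
$$\sum\delta-mA_0-\sum w,$$
where the first sum runs over all corners of $\Phi$. This is non-negative by (1.1) and Lemma 2.3.2.

Thus $\Sigma\ge0$, a contradiction. The theorem is proved for $n=9$.

Let $n>9$, and suppose that $P$ is not a simplex. Each 9-dimensional face of $P$ is equiangular and has no triangular faces, so it is a cube. Hence all 2-faces of $P$ are quadrangles. By Lemma 2.2.1, the $n$ edges at a vertex form a single block. By Lemma 2.2.2, $P$ is a regular cube. ∎

### 4. Examples in dimensions 3 to 8

For $3\le n\le8$ there is a right-angled polytope $R\subset\mathbb H^n$ of finite volume, dual to the semiregular Gosset polytope of dimension $n$; see [PV] and [ERT]. For $n=3,\dots,8$ it has $6,10,16,27,56,240$ facets and $3,5,10,27,126,2160$ ideal vertices. Its symmetry group fixes a point and is transitive on the facets. Each ideal vertex lies on $2(n-1)$ facets.

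**Theorem 2.4.1.** *Let $3\le n\le8$. For every sufficiently small $c>0$ there are compact equiangular polytopes in $\mathbb H^n$ with $\cos\alpha=c$ and arbitrarily many facets.*

*Proof.* Use the Klein model centred at the fixed point. For unit vectors $u,u'$, the dihedral angle between the half-spaces $(x,u)\le t$ and $(x,u')\le t'$ has cosine
$$\frac{tt'-(u,u')}{\sqrt{(1-t^2)(1-t'^2)}} .$$
The polytope $R$ is given by inequalities $(x,u_i)\le t_0$ with a common $t_0$. Adjacent facets have $(u_i,u_j)=t_0^2$. If $\xi$ is an ideal vertex, the facets through it have $(\xi,u_i)=t_0$.

Take $t$ slightly greater than $t_0$, and consider the Euclidean polytope $R_t=(t/t_0)R$. The hyperplanes of its adjacent facets meet at hyperbolic angles with cosine
$$c=\frac{t^2-t_0^2}{1-t^2}>0 .$$
The hyperplane $(x,\xi)=s$ meets the facets through $(t/t_0)\xi$ at angles with cosine
$$\frac{st-t_0}{\sqrt{(1-s^2)(1-t^2)}} .$$
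This expression grows from $0$ to $\infty$ as $s$ goes from $t_0/t$ to $1$. Choose $s$ so that it equals $c$. Let $P$ be the part of $R_t$ on which $(x,\xi)\le s$ for all ideal vertices $\xi$ of $R$.

As $t\to t_0$, both $t_0/t$ and $s$ tend to 1. So for $t$ near $t_0$, each of the hyperplanes $(x,\xi)=s$ and $(x,\xi)=t_0/t$ separates $(t/t_0)\xi$ from the other vertices of $R_t$. The pieces cut off for different $\xi$ are disjoint.

The vertices of $P$ that come from non-ideal vertices of $R$ stay inside the unit ball. Each new vertex lies on $n$ facets with pairwise products $-c$. Their Gram matrix is positive definite for small $c$, so this vertex also lies in $\mathbb H^n$. Thus $P$ is a compact equiangular polytope. It has $9,15,26,54,182,2400$ facets for $n=3,\dots,8$.

The hyperplane $H_\xi$ given by $(x,\xi)=t_0/t$ meets exactly $2(n-1)$ facets of $P$ and is orthogonal to them. Remove the part of $P$ beyond $H_\xi$, and join the rest to its mirror image in $H_\xi$. The result is convex, compact and equiangular with the same angle. If $P$ has $N$ facets, the new polytope has $2N-2n$ facets, which is more than $N$. It still contains the hyperplane sections corresponding to the other ideal vertices, with the same properties. So the operation can be repeated indefinitely. ∎
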